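\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cutrk}{cutrk}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}

\title[Obstructions for Bounded Linear Rank-Width]{A Short Proof That Obstructions for Bounded Linear Rank-Width Are Small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kant\'e and Kwon gave the bound $c^{c^{O(p)}}$ on the size of pivot-minor obstructions for linear rank-width at most $p$, for $\sigma$-symmetric matrices over a finite field of order $c$. We give a short, self-contained proof of their theorem. It yields the bound $3^{10p+13}$ over every field, which for graphs is optimal up to a constant factor in the exponent. The same bound holds for the minor obstructions for matroids of path-width at most $p$, representable or not.

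Earlier proofs classify partial layouts into finitely many types and look for a repeated type. We instead remove one vertex and try to put it back by uncrossing, using only submodular inequalities.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Linear rank-width is the path-like version of the rank-width of Oum and Seymour~\cite{OS06}. A graph has linear rank-width at most $p$ if its vertices can be ordered so that the adjacency matrix between each initial segment and the rest has rank at most $p$ over the binary field. This property passes to vertex-minors and pivot-minors, so it is described by its \emph{obstructions}, the minimal graphs that lack it.

For rank-width at most $p$, Oum~\cite{Oum05} showed by a direct connectivity argument that an obstruction has at most $(6^{p+1}-1)/5$ vertices. For linear rank-width, his well-quasi-ordering theorem~\cite{Oum08} shows that there are finitely many obstructions, but gives no bound on their size. Adler, Farley, and Proskurowski~\cite{AFP14} determined the vertex-minor obstructions for $p=1$. Jeong, Kwon, and Oum~\cite{JKO14} constructed vertex-minor obstructions with $2\cdot 3^p$ vertices, and asked for an explicit upper bound.

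Kant\'e and Kwon~\cite{KK14} treated this question for the $\sigma$-symmetric $\bF^*$-graphs of Kant\'e and Rao~\cite{KR13}, which include ordinary graphs and symmetric or skew-symmetric matrices with zero diagonal. Their main theorem bounds the size of a pivot-minor obstruction by $c^{c^{O(p)}}$ when $\bF$ is a finite field of order $c$. Kant\'e, Kim, Kwon, and Oum~\cite{KKKO23} later gave another proof, based on the full sets of Jeong, Kim, and Oum~\cite{JKO17}, with the bounds $2^{2^{O(p^2)}}$ for graphs and $2^{c^{O(p^2)}}$ for the path-width of $\bF$-representable matroids. Both proofs follow the plan of Lagergren~\cite{Lag98} for the path-width of graphs. They take a linked layout, attach to each initial segment a type recording its partial layouts, compress and count the types, and shorten the graph between two equivalent segments by a linking theorem.

We give a proof that needs none of these steps. Since there are no types to count, the bound is also smaller and does not involve the field.

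\begin{thmmain}[Main Theorem]
Let $p\ge 0$ be an integer, $\bF$ a field, and $\sigma$ a sesqui-morphism on $\bF$. Every pivot-minor obstruction for $\sigma$-symmetric $\bF^*$-graphs of linear rank-width at most $p$ has fewer than $3^{10p+13}$ vertices.
\end{thmmain}

For $p\ge1$ and $c\ge2$ we have $3^{10p+13}\le 2^{46p}\le c^{c^{6p}}$, so this contains the theorem of Kant\'e and Kwon. Pivot-minors of an ordinary graph are vertex-minors of it, and hence vertex-minor obstructions are pivot-minor obstructions. Together with the construction in~\cite{JKO14}, this determines the order of growth.

\begin{cor}\label{cor:vm}
The largest vertex-minor obstruction for linear rank-width at most $p$ has at least $2\cdot3^p$ and fewer than $3^{10p+13}$ vertices.
\end{cor}

The proof also applies to the path-width of arbitrary matroids (Theorem~\ref{thm:matroid}). In particular, the matroids of path-width at most $p$ have finitely many excluded minors, which was left open in~\cite{KKKO23}.

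\medskip

Our tool is the \emph{spread} of a stretch of a layout, the amount by which its largest cut-rank exceeds that of a minimum cut between its two ends. We show by induction on $w$ that an obstruction $G$ has no long stretch of spread $w$. There are three steps.
\begin{enumerate}
\item In a long stretch, take a large set $P$ none of whose large subsets has smaller cut-rank than $P$.
\item Remove a vertex of $P$, and take a layout of width at most $p$ of the resulting pivot-minor. Gather all of $P$ into one block of this layout, ordering the block with the help of the stretch.
\item The result is a layout of $G$, so its width exceeds $p$. This forces the layout of the pivot-minor to traverse a constant fraction of $P$ with spread less than $w$, and induction applies.
\end{enumerate}

Several ingredients come from earlier work. Geelen, Gerards, Robertson, and Whittle~\cite{GGRW03} bounded the obstructions for branch-width by passing to subsets of smaller connectivity and choosing between two minors with the Bixby--Coullard inequality. Their method was carried over to rank-width in~\cite{Oum05,KR13}, and step (1) and Lemma~\ref{lem:minor} are modelled on it. Uncrossing a layout with a minimum cut is classical, see for instance~\cite{BRST91}. Giannopoulou, Pilipczuk, Raymond, Thilikos, and Wrochna~\cite{GPRTW19} gathered one side of a small cut into few blocks of a layout, in order to count types for cutwidth.

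Section~\ref{sec:prelim} contains the definitions. The argument is carried out for connectivity functions in Section~\ref{sec:critical}. Sections~\ref{sec:lrw} and~\ref{sec:matroid} verify its two hypotheses for pivot-minors and for matroid minors.

\section{Preliminaries}\label{sec:prelim}

\subsection{General definitions}
We write $v$ for the set $\{v\}$. A \emph{connectivity function} on a finite set $V$ is a function $f$ from the subsets of $V$ to the non-negative integers such that $f(\emptyset)=0$, $f(X)=f(V\sm X)$, and
\begin{equation}\label{eq:sub}
f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)
\end{equation}
for all $X,Y\subseteq V$. Replacing $Y$ by its complement gives
\begin{equation}\label{eq:pos}
f(X\sm Y)+f(Y\sm X)\le f(X)+f(Y).
\end{equation}
When an element $v\in V$ has been fixed and $X\subseteq V\sm v$, we let $\ov X:=V\sm(X\cup v)$.

\subsection{Matrices}
Let $M$ be a matrix over a field, with rows and columns indexed by $V$. We denote by $M[A,B]$ the submatrix with rows $A$ and columns $B$. The function $r(A,B):=\rk M[A,B]$ satisfies the well-known inequality
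\begin{equation}\label{eq:rank}
r(A,B)+r(A',B')\ge r(A\cap A',B\cup B')+r(A\cup A',B\cap B').
\end{equation}
Indeed, $r(A,B)+|V\sm A|$ is the rank of the columns of $M$ indexed by $B$ together with the unit vectors indexed by $V\sm A$, and the rank of a family of vectors is submodular.

\subsection{Linear Width}
Let $f$ be a connectivity function on $V$. A \emph{chain} from $S_0$ to $S_n$ is a sequence $S_0\subseteq S_1\subseteq\dots\subseteq S_n$ of subsets of $V$ in which each step adds at most one element. Its \emph{width} is $\max_i f(S_i)$ and its \emph{support} is $S_n\sm S_0$. A \emph{layout} is a chain from $\emptyset$ to $V$, and the \emph{linear width} of $f$ is the least width of a layout.

A \emph{cut} of the chain is any set $C$ with $S_0\subseteq C\subseteq S_n$; it need not be one of the $S_i$. The \emph{floor} of the chain is the least value of $f$ on a cut, and a cut attaining this value is \emph{tight}. The \emph{spread} of the chain is its width minus its floor.

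\subsection{$\sigma$-Symmetric $\bF^*$-Graphs and Pivot Complementations}
These notions are from~\cite{KR13}. A \emph{sesqui-morphism} on a field $\bF$ is an involution $\sigma$ such that $a\mapsto\sigma(a)/\sigma(1)$ is an automorphism. A \emph{$\sigma$-symmetric $\bF^*$-graph} $G$ on $V$ is given by a $V\times V$ matrix $M$ over $\bF$ with zero diagonal and $M[x,y]=\sigma(M[y,x])$. Vertices $x$ and $y$ are \emph{neighbors} if $M[x,y]\ne0$. Let $\cutrk_G(X):=\rk M[X,V\sm X]$. Applying $\sigma$ to all entries of a matrix preserves its rank, so by~\eqref{eq:rank} this is a connectivity function. Its linear width is the \emph{linear rank-width} of $G$.

For neighbors $v$ and $u$, the \emph{pivot complementation} $G\wedge vu$ is the $\sigma$-symmetric $\bF^*$-graph whose matrix $M'$ has zero diagonal and, for distinct $x,y\notin\{u,v\}$,
\begin{gather*}
M'[x,y]=M[x,y]-\frac{M[x,v]\,M[u,y]}{M[u,v]}-\frac{M[x,u]\,M[v,y]}{M[v,u]},\\
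M'[v,y]=\frac{M[u,y]}{M[u,v]},\qquad
M'[u,y]=\frac{\sigma(1)\,M[v,y]}{M[v,u]},\qquad
M'[v,u]=\frac{-1}{M[u,v]}.
\end{gather*}
The other entries are determined by $\sigma$-symmetry. A \emph{pivot-minor} of $G$ is obtained by pivot complementations and vertex deletions, and it is \emph{proper} if it has fewer vertices. We call $G$ a \emph{pivot-minor obstruction} for linear rank-width at most $p$ if its linear rank-width exceeds $p$, while that of every proper pivot-minor is at most $p$.

\section{Bounds on the Size of Critical Connectivity Functions}\label{sec:critical}

We need to know very little about an obstruction. In the following definition, $g_1$ and $g_2$ stand for the two ways of removing a vertex, with and without a pivot.

\begin{defn}\label{def:critical}
A connectivity function $f$ on $V$ is \emph{$p$-critical} if its linear width exceeds $p$ and, for every $v\in V$, there are connectivity functions $g_1,g_2$ on $V\sm v$ of linear width at most $p$ such that
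\begin{enumerate}
\item[(M1)] $0\le f(X)-g_i(X)\le f(Y)-g_i(Y)\le1$ for $i=1,2$ and $X\subseteq Y\subseteq V\sm v$,
\item[(M2)] $g_1(X)+g_2(Y)\ge f(X\cap Y)+f(X\cup Y\cup v)-1$ for $X,Y\subseteq V\sm v$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:critical}
If $p\ge0$ and $f$ is a $p$-critical connectivity function on $V$, then $|V|<3^{10p+13}$.
\end{thm}

We fix such a function $f$ for the rest of this section.

\subsection{Putting a Vertex Back}
The first two lemmas show how a chain of small spread lets us traverse a subset of its support cheaply.

\begin{lem}\label{lem:cut}
Let $P$ be a subset of the support of a chain with floor $s$, and let $C$ be a cut of this chain. Then $f(P\cap C)$ and $f(P\sm C)$ are at most $f(P)+f(C)-s$.
\end{lem}

\begin{proof}
The sets $C\cup P$ and $C\sm P$ are cuts, so $f$ is at least $s$ on both. Apply~\eqref{eq:sub} and~\eqref{eq:pos} to $P$ and $C$.
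\end{proof}

\begin{lem}\label{lem:block}
Let $P$ be a subset of the support of a chain of spread $w$, and let $C$ be a tight cut. Suppose that $L:=P\cap C$ and $R:=P\sm C$ satisfy $f(L)=f(R)=f(P)$. Then for every $Y\subseteq V\sm P$ there is a chain from $Y$ to $Y\cup P$ of width at most $f(Y\cup L)+w$.
\end{lem}

\begin{proof}
Let $S_0\subseteq\dots\subseteq S_n$ be the given chain and $s$ its floor. By~\eqref{eq:sub} we have $f(S_i\cap C)+f(S_i\cup C)\le 2s+w$, and both terms are at least $s$. Hence the chain
\[
S_0\cap C\subseteq\dots\subseteq S_n\cap C=C=S_0\cup C\subseteq\dots\subseteq S_n\cup C
\]
from $S_0$ to $S_n$ has width at most $s+w$. As $S$ runs through it, the sets $Y\cup(P\cap S)$ form a chain from $Y$ to $Y\cup P$. By Lemma~\ref{lem:cut}, $f(P\cap S)$ and $f(P\sm S)$ are at most $f(P)+w$. If $S\supseteq C$, then~\eqref{eq:sub} gives
\[
f(Y\cup(P\cap S))\le f(Y\cup L)+f(P\cap S)-f(L)\le f(Y\cup L)+w.
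\]
If $S\subseteq C$, then~\eqref{eq:pos} gives
\[
f(Y\cup(P\cap S))\le f(Y\cup L)+f(P\sm S)-f(R)\le f(Y\cup L)+w.\qedhere
\]
\end{proof}

For a positive integer $m$, call a set $P\subseteq V$ \emph{$m$-robust} if $f(Z)\ge f(P)$ for every $Z\subseteq P$ with $|Z|\ge m$. One of the two ways of removing a vertex nearly preserves this property.

\begin{lem}\label{lem:minor}
Let $P$ be $m$-robust, let $v\in P$, and let $g_1,g_2$ be as in Definition~\ref{def:critical}. Then some $g\in\{g_1,g_2\}$ satisfies $g(Z)\ge f(P)$ for every $Z\subseteq P\sm v$ with $|Z|\ge2m$.
\end{lem}

\begin{proof}
Otherwise there are $Z_1,Z_2\subseteq P\sm v$ with $|Z_i|\ge2m$ and $g_i(Z_i)\le f(P)-1$. Applying (M2) to $Z_1,Z_2$ and to $Z_1,\ov{Z_2}$, and using symmetry, we get
\[
f(Z_1\cap Z_2)+f(Z_1\cup Z_2\cup v)<2f(P),\qquad
f(Z_1\sm Z_2)+f(Z_2\sm Z_1)<2f(P).
\]
As $P$ is $m$-robust, the first inequality forces $|Z_1\cap Z_2|<m$. Then both sets in the second inequality have more than $m$ elements, a contradiction.
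\end{proof}

We now try to insert $P$ as a block into a layout of $g$, and record what the failure of this attempt tells us.

\begin{lem}\label{lem:key}
Let $P$ be an $m$-robust subset of the support of a chain of spread $w$, and let $C$ be a tight cut with $|P\cap C|\ge10m$ and $|P\sm C|\ge10m$. Then there is a chain of subsets of $P$, from a set of size $2m$ to a set of size $5m$, of width less than $f(P)+w$.
\end{lem}

\begin{proof}
Let $t:=f(P)$, $L:=P\cap C$ and $R:=P\sm C$. Lemma~\ref{lem:cut} and robustness give $f(L)=f(R)=t$. Fix $v\in R$ and take $g$ from Lemma~\ref{lem:minor}.

We first compare $f$ with $g$. For $Q\in\{P,R\}$, Lemma~\ref{lem:minor} and (M1) give
\[
t\le g(Q\sm v)=g(V\sm Q)\le f(V\sm Q)=t.
\]
In particular $f$ and $g$ agree on $V\sm R$, and so by (M1) they agree on all its subsets. Therefore, if $Q\in\{P,R\}$ and $X\subseteq V\sm v$ satisfy $|Q\cap\ov X|\ge2m$, then~\eqref{eq:pos} for $g$ gives
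\begin{equation}\label{eq:remove}
f(X\sm Q)=g(X\sm Q)\le g(X)+g(Q\sm v)-g(Q\cap\ov X)\le g(X).
\end{equation}

Let $X_0\subseteq\dots\subseteq X_n$ be a layout of $V\sm v$ with $g(X_j)\le p$ for all $j$. Let $a$ and $b$ be the least indices with $|L\cap X_a|=2m$ and $|L\cap X_b|=5m$. We may assume that
\[
|R\cap\ov{X_b}|\ge2m.
\]
Indeed, otherwise $\ov{X_b}$ contains at least $5m$ elements of $L$ and misses at least $2m$ elements of $R\sm v$, so the assumption holds for the reversed layout $\ov{X_n}\subseteq\dots\subseteq\ov{X_0}$.

We show that $L\cap X_a\subseteq\dots\subseteq L\cap X_b$ is the required chain. Let $a\le i\le b$ and $Y:=X_i\sm P$, and consider the two chains
\[
\emptyset=X_0\sm P\subseteq\dots\subseteq X_i\sm P=Y,\qquad
Y\cup P=X_i\cup P\subseteq\dots\subseteq X_n\cup P=V.
\]
For $j\le i$ we have $|P\cap\ov{X_j}|\ge2m$, so $f(X_j\sm P)\le p$ by~\eqref{eq:remove}. For $j\ge i$ we have $|P\cap X_j|\ge2m$, so $f(X_j\cup P)=f(\ov{X_j}\sm P)\le p$, again by~\eqref{eq:remove}. The chain of Lemma~\ref{lem:block} joins these two chains into a layout of $V$, whose width must exceed $p$. Hence $f(Y\cup L)>p-w$. Finally, $f(X_i\sm R)\le p$ by~\eqref{eq:remove}, and~\eqref{eq:sub} applied to $X_i\sm R$ and $L$ gives
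\[
f(L\cap X_i)\le f(X_i\sm R)+f(L)-f(Y\cup L)<p+t-(p-w)=t+w.\qedhere
\]
\end{proof}

\subsection{Induction on the Spread}

\begin{prop}\label{prop:spread}
If $P$ is a subset of the support of a chain $\cS$ of spread $w$, then $|P|<3^{3f(P)+10w+3}$.
\end{prop}

\begin{proof}
Take a counterexample with $w$ minimum and, subject to this, with $t:=f(P)$ minimum. Let $m:=3^{3t+10w}$, so that $|P|\ge27m$. By the choice of $t$, every $Z\subseteq P$ with $f(Z)<t$ has fewer than $m$ elements. Thus $P$ is $m$-robust.

Let $s$ be the floor of $\cS$. Call a chain \emph{admissible} if its members are cuts of $\cS$ and its width is at most $s+w$. Such a chain has floor at least $s$, and hence spread at most $w$. Its \emph{weight} is the number of elements of $P$ in its support.

\smallskip
\noindent\textbf{Claim.} \emph{Every admissible chain of weight at least $m$ has spread $w$, and therefore has floor $s$ and width $s+w$.}
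\smallskip

If not, then for some $d$ with $1\le d\le w$ there is an admissible chain $\cT$ of spread $w-d$ and weight at least $3^{1-d}m$. Choose $d$ as large as possible. Since $3^{-d}m$ is an integer, $\cT$ is a concatenation of three chains, each of weight at least $3^{-d}m$. By the choice of $d$, none of them has smaller spread than $\cT$. So all three have the same floor as $\cT$, and this floor is at most $s+d$. Let $C_1$ and $C_3$ be tight cuts of the first and the third, and let $P':=(P\cap C_3)\sm C_1$. The middle chain shows that $|P'|\ge3^{-d}m$, and Lemma~\ref{lem:cut}, applied twice to $\cS$, gives $f(P')\le t+2d$. But $P'$ lies in the support of $\cT$, so the choice of $w$ gives
\[
|P'|<3^{3(t+2d)+10(w-d)+3}=3^{3-4d}m\le3^{-d}m.
\]
This contradiction proves the claim.

\smallskip
The claim supplies tight cuts wherever we need them:
\begin{itemize}
\item[($*$)] If $h$ is a positive integer and $Q\subseteq P$ has at least $2h+m$ elements, then some tight cut $C$ of $\cS$ satisfies $|Q\cap C|\ge h$ and $|Q\sm C|\ge h$.
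\end{itemize}
Indeed, take members $S,S'$ of $\cS$ with $|Q\cap S|=h$ and $|Q\sm S'|=h$. The part of $\cS$ from $S$ to $S'$ has weight at least $m$, so its floor is $s$, and any of its tight cuts will do.

By ($*$) with $Q=P$ and $h=10m$, Lemma~\ref{lem:key} applies. It gives a chain $Z_0\subseteq\dots\subseteq Z_q$ of subsets of $P$ with $|Z_0|=2m$, $|Z_q|=5m$, and $f(Z_i)<t+w$ for all $i$. Now let $C$ be given by ($*$) with $Q=Z_q\sm Z_0$ and $h=m$. One of $Z_0\cap C$ and $Z_0\sm C$ has at least $m$ elements. In the first case,~\eqref{eq:sub} and robustness give
\[
f(C\cup Z_i)\le s+f(Z_i)-f(Z_i\cap C)<s+w\quad\text{for all }i,
\]
and the sets $C\cup Z_i$ form a chain with support $Q\sm C$. In the second case,~\eqref{eq:pos} and robustness give
\[
f(C\sm Z_i)\le s+f(Z_i)-f(Z_i\sm C)<s+w\quad\text{for all }i,
\]
and the sets $C\sm Z_i$, in reverse order, form a chain with support $Q\cap C$. Either way we have an admissible chain of weight at least $m$ and width less than $s+w$, contrary to the claim.
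\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Fix $v\in V$, and append the set $V$ to a layout of width at most $p$ for $g_1$. By (M1), this is a layout of width at most $p+1$ for $f$, and hence of spread at most $p+1$. Apply Proposition~\ref{prop:spread} with $P=V$, for which $f(P)=0$.
\end{proof}

\section{Obstructions for Linear Rank-Width}\label{sec:lrw}

\begin{thm}[Main Theorem]\label{thm:main}
Let $p\ge 0$ be an integer, $\bF$ a field, and $\sigma$ a sesqui-morphism on $\bF$. Every pivot-minor obstruction for $\sigma$-symmetric $\bF^*$-graphs of linear rank-width at most $p$ has fewer than $3^{10p+13}$ vertices.
\end{thm}

It remains to check that the cut-rank function of an obstruction is $p$-critical. The computations are known from~\cite{Oum05,KR13}, and we repeat them to keep the proof self-contained. Let $G$ be a $\sigma$-symmetric $\bF^*$-graph on $V$ with matrix $M$, and write $r(A,B):=\rk M[A,B]$.

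\begin{lem}\label{lem:pivot}
If $u$ is a neighbor of $v$ and $X\subseteq V\sm v$, then
\[
\cutrk_{(G\wedge vu)\sm v}(X)=r(X\cup v,\ov X\cup v)-1.
\]
\end{lem}

\begin{proof}
Both sides are symmetric in $X$ and $\ov X$, so assume $u\in X$. In $M[X\cup v,\ov X\cup v]$, subtract from each row $x\in X\sm u$ the row $u$ times $M[x,v]/M[u,v]$ and the row $v$ times $M[x,u]/M[v,u]$. As $M[v,v]=0$, the only non-zero entry of column $v$ is now in row $u$. Deleting this row and this column lowers the rank by one. If we multiply row $v$ of the remaining matrix by $\sigma(1)/M[v,u]$ and rename it $u$, we obtain $M'[X,\ov X]$, where $M'$ is the matrix of $G\wedge vu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an obstruction, $f:=\cutrk_G$, and $v\in V$. Deleting an isolated vertex does not change the linear rank-width, so $v$ has a neighbor $u$. Let $g_1$ and $g_2$ be the cut-rank functions of the proper pivot-minors $G\sm v$ and $(G\wedge vu)\sm v$. Both have linear width at most $p$, and for $X\subseteq V\sm v$ we have
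\[
f(X)=r(X,\ov X\cup v),\qquad g_1(X)=r(X,\ov X),\qquad g_2(X)=r(X\cup v,\ov X\cup v)-1.
\]
Adding one row or one column raises a rank by $0$ or $1$, so $0\le f(X)-g_i(X)\le1$. For $X\subseteq Y\subseteq V\sm v$, inequality~\eqref{eq:rank} gives
\begin{align*}
r(X,\ov X)+r(Y,\ov Y\cup v)&\ge r(X,\ov X\cup v)+r(Y,\ov Y),\\
r(X\cup v,\ov X\cup v)+r(Y,\ov Y\cup v)&\ge r(X,\ov X\cup v)+r(Y\cup v,\ov Y\cup v).
\end{align*}
These say that $g_i(X)+f(Y)\ge f(X)+g_i(Y)$ for $i=1,2$, which proves (M1). For arbitrary $X,Y\subseteq V\sm v$, inequality~\eqref{eq:rank} gives
\[
r(X,\ov X)+r(Y\cup v,\ov Y\cup v)\ge r(X\cap Y,\ov X\cup\ov Y\cup v)+r(X\cup Y\cup v,\ov X\cap\ov Y),
\]
which is (M2). Thus $f$ is $p$-critical, and Theorem~\ref{thm:critical} applies.
\end{proof}

\section{Obstructions for Path-Width of Matroids}\label{sec:matroid}

We follow~\cite{Oxl11} for matroid terminology. The \emph{path-width} of a matroid $\cM$ with ground set $V$ and rank function $r$ is the linear width of the connectivity function $\lambda_\cM(X):=r(X)+r(V\sm X)-r(V)$. In~\cite{KK14} this function is increased by $1$, which only shifts $p$ by one. Theorem~\ref{thm:critical} applies to $\lambda_\cM$ directly, without a representation or a fundamental graph.

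\begin{thm}\label{thm:matroid}
Let $p\ge0$. If a matroid $\cM$ has path-width greater than $p$ and all its proper minors have path-width at most $p$, then $\cM$ has fewer than $3^{10p+13}$ elements.
\end{thm}

\begin{proof}
Let $f:=\lambda_\cM$. For $v\in V$, let $g_1:=\lambda_{\cM\sm v}$ and $g_2:=\lambda_{\cM/v}$, that is,
\begin{align*}
g_1(X)&=r(X)+r(\ov X)-r(V\sm v),\\
g_2(X)&=r(X\cup v)+r(\ov X\cup v)-r(V)-r(v).
\end{align*}
The function $\delta(X):=r(X\cup v)-r(X)$ is non-increasing and takes values in $\{0,1\}$. Since $f(X)-g_1(X)=\delta(\ov X)-\delta(V\sm v)$ and $f(X)-g_2(X)=\delta(\emptyset)-\delta(X)$, we get (M1). Condition (M2) is the Bixby--Coullard inequality. It follows by adding
\begin{align*}
r(X)+r(Y\cup v)&\ge r(X\cap Y)+r(X\cup Y\cup v),\\
r(\ov X)+r(\ov Y\cup v)&\ge r(\ov X\cap\ov Y)+r(\ov X\cup\ov Y\cup v),
\end{align*}
and using $r(V\sm v)+r(v)\le r(V)+1$. So $f$ is $p$-critical, and Theorem~\ref{thm:critical} applies.
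\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Kant\'e and Kwon~\cite{KK14} asked whether their bound can be made independent of the field, and whether a doubly exponential bound is best possible for graphs. By Theorem~\ref{thm:main}, the first answer is yes and the second is no. Two further questions suggest themselves.
\begin{enumerate}
\item We have not optimized the constants. Does every vertex-minor obstruction for linear rank-width at most $p$ have $O(3^p)$ vertices, as the graphs of~\cite{JKO14} do?
\item The method of types gives the bound $2^{O(p^4)}$ for the path-width of graphs~\cite{Lag98} and $2^{O(p^3\log p)}$ for cutwidth~\cite{GPRTW19}. Can the argument of Section~\ref{sec:critical} be adapted to give $2^{O(p)}$ for these parameters?
\end{enumerate}

\end{document}
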